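# Random generalised power series are prime in every degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fornasiero, Lavi, L'Innocente and Mantova proved that random series in $K((\mathbb R^{\le0}))$ are irreducible when their degree lies in certain families of ordinals. They conjectured this for all degrees, and also conjectured that the reducible principal series always span a subspace of infinite codimension. We prove both conjectures in every positive degree. Under a much weaker hypothesis than randomness, we show that a series is a polynomial variable over the ring generated by all series of smaller degree. We also obtain primality for almost all choices of signs on a prescribed support, a factorisation criterion depending only on the support, and prime omnific integers.

## 1. Introduction

Let $K$ be a field of characteristic $0$. Let $B$ be the ring of series $b=\sum_{x\in\mathbb R}b_xt^x$ over $K$ whose support is well ordered and bounded above. Write $\sup b=\sup(\operatorname{supp}b)$. Let $R=K((\mathbb R^{\le0}))\subset B$, and let $F\subset B$ be the ring of series with finite support.

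The *degree* of $b\neq0$ is the largest ordinal $\alpha$ such that $\operatorname{supp}b$ has order type at least $\omega^\alpha$. It is countable. We put $\deg0=-\infty$. Let $P_\alpha$ be the set of series of order type $\omega^\alpha$ and supremum $0$, called *principal* series.

Following [FLLM], $b\in R$ is *random* if either the non-zero points of the closure of its support are $\mathbb Q$-linearly independent, or its non-zero coefficients are algebraically independent over $\mathbb Q$.

### Previous results

Berarducci [Be] proved that the elements of $P_{\omega^\beta}$ are irreducible, and Pitteloud [Pi] that those of $P_1$ are prime. L'Innocente and Mantova [LM2] extended both criteria to certain non-principal series of the same degrees. Irreducibles in $P_2$ and $P_3$ were found in [PS] and [LM1].

The best previous result on random series is [FLLM, Theorems 1.4 and 1.8]. If $b$ is random of degree $\alpha$, $\deg r<\alpha$ and $\sup b=\sup(b+r)=0$, then $b+r$ is irreducible, provided that

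- $\alpha=\omega^{\beta_1}+\dots+\omega^{\beta_n}$ with $\beta_1\ge\beta_2\ge\beta_3>\dots>\beta_n$, or
- $\alpha=\omega^{\beta_1}+\omega^{\beta_2}+k$ with $\beta_1\ge\beta_2$ and $k<\omega$.

For the second family, they also show that the reducible elements of $P_\alpha$ span a subspace of infinite codimension in $\operatorname{Span}_KP_\alpha$. Their Conjectures 1.9 and 1.10 ask for these two statements in all degrees. They leave open whether $P_{\omega\cdot3+2}$ contains any irreducible.

In 2026 Abramov [A] announced a Lean proof of Conway's refinement conjecture. It includes the theorem that $R$ is a polynomial ring over $F\cap R$, so that irreducibles are prime. I cite this work from memory. It is not used below, and polynomiality itself is not claimed as new. Polynomiality does not by itself decide whether a given series is irreducible, or whether new variables are needed in every degree. These are the questions behind the two conjectures.

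### New results

For $1\le\alpha<\omega_1$, let $B_\alpha$ be the subring of $B$ generated by all series of degree less than $\alpha$. In general it also contains series of degree greater than $\alpha$. An element of $B$ is a *coordinate over* a subring $C$ if it belongs to a set $\mathcal X$, algebraically independent over $C$, with $B=C[\mathcal X]$.

A *simple limit point* of $b$ is a limit point of its support that is not a limit of other limit points.

**Definition.** A series $b\in R$ with infinite support is *free* if there are no distinct simple limit points $x_1,\dots,x_n$ ($n\ge1$) and $\lambda_1,\dots,\lambda_n\in K^\times$ such that
$$\sum_{j=1}^n\lambda_jb_{x_j+z}=0\quad\text{for all } z<0 \text{ close enough to }0.\tag{1}$$

**Theorem A.** *Let $b$ be free, of any degree $\alpha$, and let $r\in B_\alpha$. Then $b+r$ is a coordinate over $B_\alpha$, and in particular is transcendental over $B_\alpha$. If $\sup(b+r)=0$, then $b+r$ is prime in $R$.*

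**Theorem B.** *Let $S\subset\mathbb R^{\le0}$ be infinite and well ordered, and let $b=\sum_{s\in S}b_st^s$.*

1. *If the terms $b_st^s$ ($s\in S\setminus\{0\}$) are algebraically independent over $\mathbb Q$, then $b$ is free. This covers all random series with infinite support.*
2. *If all $b_s\ne0$, and each non-zero real is a difference of two elements of $S$ in only finitely many ways, then $b$ is free.*
3. *If the $b_s$ are independent discrete random variables, and there is $q<1$ with $\Pr(b_s=k)\le q$ for all $s\in S$ and $k\in K$, then $b$ is almost surely free.*

**Corollary C.**

1. *(Conjecture 1.9 of [FLLM].) If $b$ is random with infinite support, $\deg r<\deg b$ and $\sup(b+r)=0$, then $b+r$ is prime in $R$.*
2. *(Conjecture 1.10 of [FLLM].) For $1\le\alpha<\omega_1$, the span of the reducible elements of $P_\alpha$ has codimension exactly $|K|^{\aleph_0}$ in $\operatorname{Span}_KP_\alpha$.*
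3. *For every infinite well-ordered $S$ with $\sup S=0$, the series $\sum_{s\in S}\pm t^s$ is prime for almost all choices of signs. In particular, primes of every countably infinite order type exist.*

The printed Conjecture 1.9 omits two conditions in (1), both of which are necessary. The random series $1+t^{-1}$, of finite support, is divisible by $1+t^{-1/3}$. A series with negative supremum is properly divisible by a non-constant monomial.

Call $S\subset\mathbb R$ *sparse* if there are no strictly increasing real sequences $(u_i)$, $(v_j)$ with $u_i+v_j\in S$ for all $i\le j$.

**Theorem D.** *Let $b\in R$ have infinite sparse support and degree $\alpha$, and let $r\in B_\alpha\cap R$. Then $b+r$ is the product of a series in $F\cap R$ and a single prime of $R$.*

This is close to the best possible condition on the support. If $S\subset\mathbb R^{\le0}$ contains $u_i+v_j$ for *all* $i,j$, then it contains the support of $(\sum t^{u_i})(\sum t^{v_j})$.

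Theorem E in Section 7 extends the primality results to other exponent groups and to omnific integers.

Linear combinations and linear independence are over $K$ unless stated otherwise.

## 2. Germs and ranks

For $b\in B$ and $x\in\mathbb R$, put $b_{\le x}=\sum_{y\le x}b_yt^y$ and $b^{|x}=t^{-x}b_{\le x}\in R$. Let $J\subset R$ be the ideal consisting of $0$ and the series with negative supremum, and let $\mathcal G=R/J$. The *germ* $b\langle x\rangle\in\mathcal G$ is the class of $b^{|x}$.

The closure $Z(b)$ of $\operatorname{supp}b$ is compact and well ordered. Define $\operatorname{rk}b\langle x\rangle$ to be the Cantor–Bendixson rank of $x$ in $Z(b)$, or $-\infty$ if $x\notin Z(b)$. This depends only on the germ, and is the function $\deg_J$ of [FLLM].

The following facts are standard. A non-empty compact well-ordered set of reals is homeomorphic to an ordinal interval $[0,\lambda]$, where the rank of a non-zero ordinal is the last exponent in its Cantor normal form.

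- **(R1)** The germs of rank $0$ are the elements of $K^\times$. The rank of a point in a finite union of closed sets is the maximum of its ranks in those sets. Hence $\operatorname{rk}(g+h)\le\max(\operatorname{rk}g,\operatorname{rk}h)$.
- **(R2)** If $x$ has rank $\alpha$, all other points near $x$ have smaller rank. For each $\beta<\alpha$, points of rank exactly $\beta$ accumulate at $x$ from the left.
- **(R3)** For $b\neq0$, $\deg b$ is the largest rank of a germ of $b$. It is attained at finitely many points.

In particular, if $c\langle0\rangle\notin K$, then $c\langle z\rangle\in K^\times$ for some $z<0$ arbitrarily close to $0$. Also, a series of $R$ with infinite support is free exactly when its rank-one germs, indexed by their base points, are linearly independent modulo $K$.

We use two results of Berarducci. The first is the convolution formula [Be, Lemma 7.5], which extends from $R$ to $B$ by translation:
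$$(ab)\langle x\rangle=\sum_{y+z=x}a\langle y\rangle\, b\langle z\rangle .\tag{2}$$
Only finitely many summands are non-zero. The second is [Be, Theorem 9.7]: for non-zero germs,
$$\operatorname{rk}(gh)=\operatorname{rk}g\oplus\operatorname{rk}h,\tag{3}$$
where $\oplus$ is the natural sum. Thus $\mathcal G$ is a domain, and $\sup(ab)=\sup a+\sup b$ for non-zero $a,b\in B$. If $\sup p=0$, it follows that $pB\cap R=pR$. Therefore
$$p\text{ prime in }B\text{ and }\sup p=0\quad\Longrightarrow\quad p\text{ prime in }R.\tag{4}$$

## 3. Independence over truncation-closed algebras

A *closed module* is an $F$-submodule $M\subset B$ that contains $F$ and is stable under all truncations $b\mapsto b_{\le x}$. A *closed algebra* is a closed module that is also a ring.

Let $\overline M$ be the image of $M\cap R$ in $\mathcal G$. It contains every germ of every element of $M$. Call $X\in R$ *adjacent to* $M$ if $X_{\le z}\in M$ for all $z<0$.

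**Lemma 1.** *Let $M$ be a closed module.*

1. *The ring generated by $M$ is a closed algebra.*
2. *If $b\in B\setminus M$, then some $b^{|x}$ is adjacent to $M$ and not in $M$.*
3. *If $X$ is adjacent to $M$ and $X\langle0\rangle\in\overline M$, then $X\in M$.*

*Proof.* (1) This goes back to Mourgues and Ressayre [MR]. It suffices to show that the product $MN$ of two closed modules is closed. For $a\in M$ and $b\in N$,
$$(ab)_{\le x}=\sum_{u\in\operatorname{supp}a}a_ut^u\,b_{\le x-u}.$$
As $u$ increases through the well-ordered set $\operatorname{supp}a$, the supports of the $b_{\le x-u}$ form a weakly decreasing chain of initial segments of a well-ordered set. So they take finitely many values.

Hence $(ab)_{\le x}$ is a finite sum of products $a'b'$, where $b'$ is a truncation of $b$ and $a'$ is the part of $a$ on an interval. Such an $a'$ is a difference of two series of the form $a_{\le y}-a_yt^y$, so it lies in $M$.

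(2) Let $x$ be the least point of $Z(b)$ with $b_{\le x}\notin M$. For $y<x$, the series $b_{\le y}$ is either $0$ or equal to $b_{\le y'}$ for some $y'\le y$ in $Z(b)$. So it lies in $M$, and $b^{|x}$ is as required.

(3) Choose $c\in M\cap R$ with $X-c\in J$. Then $X-c=X_{\le z}-c_{\le z}\in M$ for some $z<0$. ∎

The next argument is modelled on the classical proofs that connected graded commutative Hopf algebras in characteristic $0$ are free, and of Ostrowski's theorem on algebraic relations between integrals.

**Lemma 2.** *Let $C$ be a closed algebra. Let $(X_i)$ be a family of series adjacent to $C$ and linearly independent modulo $C$. Then:*

- *the germs $g_i=X_i\langle0\rangle$ are algebraically independent over $\overline C$;*
- *the $X_i$ are algebraically independent over $C$;*
- *$C[(X_i)]$ is a closed algebra.*

*Proof.* Suppose that $P(g)=0$ for some non-zero polynomial $P$ over $\overline C$. Choose $P$ of least total degree $d$ and, subject to this, with the fewest monomials of degree $d$. Clearly $d\ge1$. In multi-index notation, write
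$$P=\sum_mc_m\langle0\rangle T^m,\qquad c_m\in C\cap R,$$
taking $c_m=0$ for absent monomials.

The series $\sum c_mX^m$ lies in $J$, so its germ at $z$ vanishes for all $z<0$ near $0$. Expand this germ by repeated use of (2), and replace every factor $X_i\langle0\rangle$ by $T_i$. Each remaining non-zero factor is a germ of some $c_m$, or is $X_i\langle y\rangle$ with $y<0$. All of these lie in $\overline C$. For $z<0$ near $0$ we thus obtain a polynomial $P_z$ over $\overline C$ with
$$P_z(g)=0,\qquad P_z=\sum_{|m|=d}c_m\langle z\rangle T^m+(\text{terms of lower degree}).$$

Fix a monomial $T^n$ of degree $d$ occurring in $P$. If $c_n\langle0\rangle\notin K$, choose $z$ near $0$ with $c_n\langle z\rangle\in K^\times$, and replace $P$ by $P_z$, which is again minimal. After scaling, we may therefore assume that $c_n=1$.

Now $T^n$ does not occur in $P_z$. By minimality, $P_z=0$ for all $z<0$ near $0$. For $|m|=d$ this gives $c_m\langle z\rangle=0$ for all such $z$, so $c_m\langle0\rangle\in K$. We may thus choose $c_m\in K$ whenever $|m|=d$. With these representatives, minimality again gives $P_z=0$ for $z<0$ near $0$.

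Choose $j$ with $n_j>0$ and put $k=n-e_j$, where $e_j$ is the $j$-th unit multi-index. The coefficient of $T^k$ in $P_z$ is $(c_k+Y)\langle z\rangle$, where
$$Y=\sum_i(k_i+1)\,c_{k+e_i}X_i .$$
Since this coefficient vanishes for all $z<0$ near $0$, we have $(c_k+Y)\langle0\rangle\in K$. Hence $Y\langle0\rangle\in\overline C$. As a linear combination of the $X_i$, the series $Y$ is adjacent to $C$, so $Y\in C$ by Lemma 1(3). But the coefficient of $X_j$ in $Y$ is $n_j$, which is non-zero in characteristic $0$. This contradiction proves the first assertion.

Next suppose that $\sum c_mX^m=0$ with $c_m\in C$ not all zero. Multiply by a monomial so that the largest of the numbers $\sup c_m$ is $0$. Reducing modulo $J$ gives a non-trivial relation among the $g_i$ over $\overline C$, which is impossible.

Finally, $C+\sum_iFX_i$ is a closed module, so Lemma 1(1) gives the last assertion. ∎

**Proposition 3.** *If $C\subset C'$ are closed algebras, then $C'$ is a polynomial ring over $C$. Every family as in Lemma 2 extends to a system of polynomial variables for $B$ over $C$.*

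*Proof.* If $C\ne C'$, Lemma 1(2) gives $X\in C'\setminus C$ adjacent to $C$. By Lemma 2, $C[X]$ is a closed algebra and a polynomial ring over $C$. Repeat transfinitely, taking unions at limit stages, until $C'$ is reached. For the second statement, apply the first to $C[(X_i)]\subset B$. ∎

The case $C=F$, $C'=B$ is the polynomiality theorem of [A] with the monomials inverted.

## 4. Descent on the rank

For $\alpha\ge1$, the series of degree less than $\alpha$ form a closed module. So $B_\alpha$ is a closed algebra. Put $\mathcal G_\alpha=\overline{B_\alpha}$.

Suppose $c\in R$ and $\operatorname{rk}c\langle0\rangle\le\alpha$. For small $\varepsilon>0$, the tail $c-c_{\le-\varepsilon}$ has the same germ at $0$, and by (R2) all its other germs have rank less than $\alpha$. By (R3), this tail is adjacent to $B_\alpha$, and it has degree less than $\alpha$ if $\operatorname{rk}c\langle0\rangle<\alpha$. Together with (2) and Lemma 2, this gives:

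- **(G1)** $\mathcal G_\alpha$ is the $K$-algebra generated by the germs of rank less than $\alpha$. In particular, $\mathcal G_1=K$.
- **(G2)** Germs of rank at most $\alpha$ that are linearly independent modulo $\mathcal G_\alpha$ are algebraically independent over $\mathcal G_\alpha$.

The next lemma extends to all ordinals the finite-dimensionality argument used for successor degrees in [FLLM, §4.1].

**Lemma 4.** *Let $\alpha\ge2$, $c\in R$ and $c\langle0\rangle\in\mathcal G_\alpha$. There are $\varepsilon>0$ and $1\le\beta_0<\alpha$ such that, for every $\beta\in[\beta_0,\alpha)$, the germs*
$$\{c\langle z\rangle:\ -\varepsilon<z<0,\ \operatorname{rk}c\langle z\rangle\le\beta\}$$
*span a finite-dimensional space modulo $\mathcal G_\beta$.*

*Proof.* By (G1), $c\equiv P(p_1,\dots,p_n)\pmod J$ for a polynomial $P$ over $K$ and series $p_i\in R$ whose germs $h_i=p_i\langle0\rangle$ have rank less than $\alpha$. Let $\beta_0$ be the maximum of $1$ and these ranks. Passing to tails, assume that $\operatorname{rk}p_i\langle y\rangle<\beta_0$ for all $y<0$.

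Choose $\varepsilon$ so that $c$ and $P(p_1,\dots,p_n)$ have the same coefficients on $(-\varepsilon,0]$. For $\beta\ge\beta_0$, formula (2) gives
$$c\langle z\rangle\in\mathcal G_\beta[h_1,\dots,h_n]\qquad(-\varepsilon<z<0).$$
Reorder so that $h_1,\dots,h_l$ is a maximal subfamily linearly independent modulo $\mathcal G_\beta$. Then $c\langle z\rangle\in\mathcal G_\beta[h_1,\dots,h_l]$, so $c\langle z\rangle,h_1,\dots,h_l$ are algebraically dependent over $\mathcal G_\beta$. If $\operatorname{rk}c\langle z\rangle\le\beta$, then (G2) forces
$$c\langle z\rangle\in\mathcal G_\beta+Kh_1+\dots+Kh_l.\qquad∎$$

**Lemma 5.** *Let $c_1,\dots,c_n\in R$. Suppose that their germs at $0$ all have rank $\alpha\ge2$ and are linearly dependent modulo $\mathcal G_\alpha$. Then there is $1\le\beta_0<\alpha$ such that, for all $\beta\in[\beta_0,\alpha)$ and all $\varepsilon>0$, the family*
$$\big(c_j\langle z\rangle:\ -\varepsilon<z<0,\ \operatorname{rk}c_j\langle z\rangle=\beta\big),$$
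*indexed by the pairs $(j,z)$, is linearly dependent modulo $\mathcal G_\beta$.*

*Proof.* After discarding some $c_j$, we have $c\langle0\rangle\in\mathcal G_\alpha$ for a combination $c=\sum\lambda_jc_j$ with all $\lambda_j\neq0$. Take $\beta_0$ from Lemma 4, and let $\beta\in[\beta_0,\alpha)$.

Apply (R1) and (R2) to $\bigcup_jZ(c_j)$. The points $z<0$ with $\max_j\operatorname{rk}c_j\langle z\rangle=\beta$ accumulate at $0$. For each such $z>-\varepsilon$, the germ $c\langle z\rangle$ has rank at most $\beta$. Modulo $\mathcal G_\beta$, it is a non-trivial combination of the members of the family with second index $z$.

If the family were independent modulo $\mathcal G_\beta$, these germs $c\langle z\rangle$ would be independent too. This contradicts Lemma 4. ∎

**Proposition 6.** *If $b$ is free, then for every $\alpha\ge1$ its germs of rank $\alpha$, indexed by their base points, are linearly independent modulo $\mathcal G_\alpha$.*

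*Proof.* We use induction on $\alpha$. The case $\alpha=1$ is the definition.

Let $\alpha\ge2$, and suppose that the germs at distinct points $x_1,\dots,x_n$ of rank $\alpha$ are dependent modulo $\mathcal G_\alpha$. Apply Lemma 5 to $c_j=b^{|x_j}$, with $\varepsilon$ so small that the intervals $(x_j-\varepsilon,x_j)$ are disjoint. We have $c_j\langle z\rangle=b\langle x_j+z\rangle$, and the map $(j,z)\mapsto x_j+z$ is injective. So the germs of $b$ of rank $\beta_0$ are dependent modulo $\mathcal G_{\beta_0}$, contrary to the induction hypothesis. ∎

**Remark.** The same argument covers the *hereditarily $\mathrm{rv}_J$-independent* tuples of [FLLM, §3]. Their germs at $0$ have a common rank $\alpha$ and are independent modulo germs of smaller rank. Moreover, if $\alpha=\rho+\omega^e$ with $\rho>0$ and $\omega^e$ the last Cantor term, then their translated truncations near $0$ of any fixed rank in $[\rho,\alpha)$ again form such tuples.

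These germs are independent modulo $\mathcal G_\alpha$ for every $\alpha\ge1$. If $\alpha=\omega^e$, then (3) shows that $\mathcal G_\alpha$ consists of the germs of rank less than $\alpha$, so there is nothing to prove. Otherwise, use induction and Lemma 5 with $\beta=\max(\rho,\beta_0)$. This proves property $(*)_\alpha$ of [FLLM, §4] for all $\alpha\geq 1$.

**Proposition 7.** *If $c\in R$ has sparse support and $\operatorname{rk}c\langle0\rangle=\alpha\ge1$, then $c\langle0\rangle\notin\mathcal G_\alpha$.*

*Proof.* Subsets and translates of sparse sets are sparse. So are finite unions. Indeed, if all $u_i+v_j$ with $i\le j$ lie in a finite union, colour each pair $i<j$ by a set containing $u_i+v_j$. Ramsey's theorem gives a homogeneous sequence $h_1<h_2<\cdots$, and the sequences $(u_{h_i})$, $(v_{h_{j+1}})$ show that one of the sets is not sparse.

We use induction on $\alpha$. The case $\alpha=1$ holds because $\mathcal G_1=K$. Let $\alpha\ge2$ and suppose that $c\langle0\rangle\in\mathcal G_\alpha$. By Lemma 4 and (R2), there are $1\le\beta<\alpha$ and points $u_1<u_2<\cdots$ of rank $\beta$ whose germs $c\langle u_i\rangle$ span a finite-dimensional space modulo $\mathcal G_\beta$.

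Let $W$ be the span of the series $c^{|u_i}$. Every $w\in W$ has sparse support and $\operatorname{rk}w\langle0\rangle\le\beta$. By induction,
$$W_0:=\{w\in W:w\langle0\rangle\in\mathcal G_\beta\}=\{w\in W:\operatorname{rk}w\langle0\rangle<\beta\}.$$
This subspace has finite codimension in $W$ and contains no $c^{|u_i}$.

Call a subset of $(-\infty,0)$ *small* if it is well ordered and $0$ has rank less than $\beta$, possibly $-\infty$, in its closure. By (R1), the small sets form an ideal. Put $N(w)=\operatorname{supp}w\setminus\{0\}$. Then $w\in W_0$ exactly when $N(w)$ is small.

For each ultrafilter $\mathcal U$ on $(-\infty,0)$ that contains no small set, put
$$W_{\mathcal U}=\{w\in W:N(w)\notin\mathcal U\}.$$
This is a subspace containing $W_0$. Every set that is not small belongs to such an ultrafilter, so $\bigcap_{\mathcal U}W_{\mathcal U}=W_0$. Since $W/W_0$ is finite-dimensional, finitely many of the $W_{\mathcal U}$ already have intersection $W_0$. Hence one $\mathcal U$ contains $N(c^{|u_i})$ for infinitely many $i$. Passing to a subsequence, assume that it does so for all $i$.

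Each intersection $\bigcap_{i\le j}N(c^{|u_i})$ is then not small, so it accumulates at $0$. Choose $v_j$ in this intersection with $v_1<v_2<\cdots$. Then $u_i+v_j\in\operatorname{supp}c$ for all $i\le j$, contradicting sparseness. ∎

## 5. Proofs of Theorems A and D

Let $b$ have degree $\alpha\ge1$, and let $r\in B_\alpha$. Let $x_1,\dots,x_m$ be the points of rank $\alpha$ in $Z(b)$. Choose $y_i<x_i$ so that the intervals $(y_i,x_i]$ are disjoint, and put
$$X_i=t^{-x_i}(b_{\le x_i}-b_{\le y_i}).$$
Then $X_i\langle0\rangle=b\langle x_i\rangle$. By (R3), each $X_i$ is adjacent to $B_\alpha$, and $b-\sum t^{x_i}X_i$ has degree less than $\alpha$. Thus
$$b+r=\sum_{i=1}^mt^{x_i}X_i+r',\qquad r'\in B_\alpha.\tag{5}$$

**Proof of Theorem A.** By Proposition 6, the $X_i$ are linearly independent modulo $B_\alpha$. By Proposition 3, they belong to a system of polynomial variables for $B$ over $B_\alpha$. Since $t^{x_1}$ is a unit of $B_\alpha$, formula (5) allows us to replace the variable $X_1$ by $b+r$.

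So $b+r$ is a coordinate over the domain $B_\alpha$, and is therefore prime in $B$. If $\sup(b+r)=0$, it is prime in $R$ by (4). ∎

**Proof of Theorem D.** By Proposition 7, $X_1\notin B_\alpha$. Reorder so that $X_1,\dots,X_l$, with $l\ge1$, is a maximal subfamily linearly independent modulo $B_\alpha$. Then (5) becomes
$$b+r=\sum_{i\le l}f_iX_i+r'',\qquad f_i\in F,\quad r''\in B_\alpha.$$
Each $f_i$ is non-zero, because its coefficient at $t^{x_i}$ is $1$.

By Proposition 3, $B_\alpha=F[\mathcal Y]$ and $B=F[\mathcal Y,X_1,\dots,X_l,\mathcal X]$ for suitable sets of polynomial variables $\mathcal Y$ and $\mathcal X$. The group algebra of a torsion-free abelian group over a field is a GCD domain [GP]. Hence $F$ is a GCD domain, and so is the polynomial ring $B$.

Write $b+r=fp$, where $f\in F$ is a greatest common divisor of the coefficients of $b+r$ as a polynomial over $F$. The element $p$ has total degree $1$ in $X_1,\dots,X_l$. So in any factorisation of $p$ into two factors, one factor involves none of these variables. That factor divides the non-zero element $f_1/f\in F$, and therefore lies in $F$. It then divides all coefficients of $p$, so it is a unit.

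Thus $p$ is irreducible, hence prime, in the GCD domain $B$. Move a monomial between $f$ and $p$ so that $\sup p=0$. Then $p$ is prime in $R$ by (4), and $\sup f=\sup(b+r)\le0$. ∎

## 6. Proofs of Theorem B and Corollary C

Whenever distinct points $x_1,\dots,x_n$ are fixed below, we restrict $z$ to an interval $(-\varepsilon,0)$ on which $(j,z)\mapsto x_j+z$ is injective.

**Proof of Theorem B(1).** Suppose that (1) holds. Put $m_y=b_yt^y$ and $\mu_j=\lambda_jt^{-x_j}$. Then $\sum_j\mu_jm_{x_j+z}=0$ for all $z<0$ near $0$. Choose $n+1$ such values $z_0,\dots,z_n$ with $x_1+z_k\in S$.

Let $E\subset K((\mathbb R))$ be the field generated over $\mathbb Q$ by the $m_{x_j+z_k}$ with $j\ge2$. The $n+1$ terms $m_{x_1+z_k}$ are algebraically independent over $E$. They also lie in $E(\mu_1,\dots,\mu_n)$, which is a contradiction.

Both kinds of random series satisfy the hypothesis. If the non-zero exponents are $\mathbb Q$-linearly independent, then distinct monomials in the terms have distinct exponents. If the coefficients are algebraically independent, then the homomorphism $F\to K$, $t^x\mapsto1$, shows that the terms are too. ∎

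**Proof of Theorem B(2).** There are infinitely many $z<0$ arbitrarily near $0$ with $x_1+z\in S$. For each $j\ne1$, only finitely many of them also satisfy $x_j+z\in S$. For the remaining ones, the sum in (1) is $\lambda_1b_{x_1+z}\ne0$. ∎

**Proof of Theorem B(3).** Let $Z$ be the closure of $S$, and fix distinct points $x_1,\dots,x_n$ of rank $1$ in $Z$. Choose $z_1<z_2<\cdots$ tending to $0$ with $x_1+z_k\in S$. The random vectors
$$w_k=(b_{x_1+z_k},\dots,b_{x_n+z_k})\in K^n$$
are stochastically independent. Put $V_{N,M}=\operatorname{Span}(w_N,\dots,w_M)$ and $e_1=(1,0,\dots,0)$.

If (1) holds for some $\lambda\in(K^\times)^n$, then for some $N$ the span of $\{w_k:k\ge N\}$ does not contain $e_1$. This span equals $V_{N,M}$ for some $M$. Hence one of the following countably many events occurs:
$$E_{N,M}:\qquad e_1\notin V_{N,M}\quad\text{and}\quad w_k\in V_{N,M}\text{ for all }k>M.$$

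Condition on $w_N,\dots,w_M$, and suppose that $e_1\notin V_{N,M}$. For $k>M$, once the last $n-1$ coordinates of $w_k$ are given, at most one value of its first coordinate puts $w_k$ in $V_{N,M}$. So the events $w_k\in V_{N,M}$ are conditionally independent, each with probability at most $q$. Therefore $\Pr(E_{N,M})=0$.

There are countably many tuples $(x_1,\dots,x_n)$. So, almost surely, no relation (1) holds among the rank-one points of $Z$. The case $n=1$ then shows that each such point is a limit point of $\operatorname{supp}b$. These points are dense in the derived set $Z'$, so $Z(b)'=Z'\neq\varnothing$. Thus they are exactly the simple limit points of $b$, and $b$ is free. ∎

**Proof of Corollary C.** Parts (1) and (3) follow from Theorem A together with Theorem B(1) and B(3), respectively.

For (2), every reducible element of $P_\alpha$ is a product of two principal series of smaller degree ([Be, Corollary 9.9] and [LM1, Corollary 4.6]; see [FLLM, §1]). So the span of these elements lies in $B_\alpha$.

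Take a set of negative reals with order type $\omega^\alpha$ and supremum $0$. Choose one point in the open gap between each element and its successor, keeping the chosen points $\mathbb Q$-linearly independent. This is possible because there are only countably many gaps. The resulting set $S$ has order type $\omega^\alpha$ and supremum $0$.

Split each consecutive $\omega$-block of $S$ into infinitely many infinite sets. This partitions $S$ into cofinal subsets $S_0,S_1,\dots$, each of order type $\omega^\alpha$. Consider the linear map
$$K^{\mathbb N}\to R,\qquad(a_k)\mapsto\sum_k\sum_{s\in S_k}a_kt^s.$$
It sends every non-zero vector to an element of $P_\alpha$ that is free by Theorem B(1), and hence lies outside $B_\alpha$ by Theorem A.

The codimension is therefore at least $\dim_KK^{\mathbb N}$, which equals $|K|^{\aleph_0}$ by the Erdős–Kaplansky theorem. It is at most $|R|=|K|^{\aleph_0}$, because supports are countable. ∎

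## 7. Other exponent groups and omnific integers

Let $G$ be an ordered abelian group, let $D$ be a subring of $K$, and put $A=D+K((G^{<0}))$.

**Theorem E.** *Let $p\in A$ have constant term $p_0\in D^\times$. Then $p$ is prime in $A$ in each of the following cases.*

1. *$G$ contains $\mathbb R$ as an ordered subgroup, and $p=b+r$ with $b,r$ as in Theorem A.*
2. *The non-constant terms of $p$ are algebraically independent over $\mathbb Q$, and their exponents lie in one archimedean class and meet infinitely many cosets of the subgroup of elements infinitesimal relative to that class.*

*The same holds in Conway's ring of omnific integers, with $D=\mathbb Z$, $K=\mathbb R$ and $t=\omega^{-1}$.*

*Proof.* We use the transfer method of [Go, Chapter 8], [BKK] and [LM2]. Since $K((G))$ is a field, enlarging $G$ does not change divisibility between elements of $A$. So we may assume that $G$ is divisible.

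Let $H'$ be the convex subgroup generated by the archimedean class of the non-zero exponents of $p$. Let $H$ be the subgroup of elements infinitesimal relative to that class. Write $H'=\Gamma\oplus H$ and identify the archimedean group $\Gamma$ with a subgroup of $\mathbb R$. In case (1), take $\Gamma=\mathbb R$. With $L=K((H))$, we have $K((H'))=L((\Gamma))$. Put $R_L=L((\mathbb R^{\le0}))$.

*Step 1: $p$ is prime in $R_L$.* In case (1), relation (1) on a fixed interval is a homogeneous linear system over $K$. If it has a non-zero solution over $L$, it has one over $K$. So $b$ remains free over $L$, and Theorem A applies.

In case (2), $p$ has infinitely many terms as a series over $L$. Each non-constant one is a sum of original terms, and its leading term is one of them. An algebraic relation over $\mathbb Q$ between these sums would give one between their leading terms, by taking the part of least valuation. So Theorems B(1) and A apply over $L$.

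*Step 2: transfer to $A$.* Deleting the terms with exponents outside $H'$ defines a ring homomorphism $\pi:A\to R_L$ that fixes $p$. It suffices to show that $\pi^{-1}(pR_L)=pA$.

Suppose that $a\in A$ and $\pi(a)=pq$ with $q\in R_L$. Then $q$ lies in the field $L((\Gamma))$. Its constant coefficient over $L$ is $p_0^{-1}$ times that of $\pi(a)$, so it belongs to $D+K((H^{<0}))$. Hence $q\in A$.

All exponents of $a-\pi(a)$ lie below $H'$, and $p^{-1}\in K((H'))$. So $(a-\pi(a))/p\in A$ as well. Therefore $a\in pA$.

Finally, any finitely many omnific integers lie in a ring $A$ for which $G$ is a set. This gives the last statement. ∎

For example, $1+\sum_{s\in S}\omega^s$ is a prime omnific integer for every infinite, reverse well-ordered, $\mathbb Q$-linearly independent set $S$ of positive reals.
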